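\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NE}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{{\boldsymbol{n}}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\bd}{{\boldsymbol{d}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\edge}[3]{[#1]\xrightarrow{#2}[#3]}

\title{The expansive cone of the Jeandel-Rao Wang shift}
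\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a direction is expansive for the full Jeandel-Rao Wang shift exactly when its slope lies in the open interval $(\frac52-\varphi,\varphi+3)$, where $\varphi$ is the golden mean. The answer was previously known for a minimal subshift, in which Labb\'e, Mann and McLoud-Mann found four nonexpansive directions. We also show that exactly three sets of nonexpansive directions occur among the nonempty subshifts of the Wang shift. The proof rests on a description of all Jeandel-Rao tilings: each one belongs to the minimal subshift, or is glued from two of its tilings along a single horizontal fault line. This proves Labb\'e's conjecture that the Jeandel-Rao Wang shift is uniquely ergodic. We end with an application to octopods.
\end{abstract}

\maketitle

\section{Introduction}

A finite set of unit squares with colored edges, or \emph{Wang tiles}, defines a \emph{Wang shift}: the set of all ways to put a tile at each point of $\Z^2$ so that touching edges have equal colors. Berger \cite{Ber} found the first nonempty Wang shift without a periodic configuration. Jeandel and Rao \cite{JR} proved that such an example needs at least 11 tiles, and gave one with 11. The dynamics of their example has mostly been studied through a proper minimal subshift. This article is about the whole Wang shift.

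\subsection*{Conway worms and nonexpansive directions}

Let $Y$ be a subshift on $\Z^2$. A line is \emph{expansive} for $Y$, in the sense of Boyle and Lind \cite{BL}, if for some $t>0$ every configuration of $Y$ is determined by its values within distance $t$ of the line. We write $\NE(Y)\subset\R\cup\{\infty\}$ for the set of slopes of the lines that are not expansive. It is a conjugacy invariant.

For two configurations, let $D(x,y)=\{\bn\in\Z^2: x_\bn\ne y_\bn\}$. If this set is nonempty and stays at bounded distance from a line, it is called a \emph{Conway worm} \cite{LMM}, and the line is nonexpansive. Worms account for the five nonexpansive directions of Penrose tilings \cite{JaR}. Other shapes of $D(x,y)$ can matter: for the chair tiling, Jang \cite{Jan} uses two tilings that differ along a V. Subshifts of finite type in general realize a wide variety of sets $\NE(Y)$, see \cite{Zin}.

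\subsection*{The Jeandel-Rao Wang shift}

We write $\ell\xrightarrow{u|w}\ell'$ for the tile with left color $\ell$, right color $\ell'$, bottom color $u$ and top color $w$. The Jeandel-Rao tiles are
\[
\begin{array}{llll}
T_0: 2\xrightarrow{1|4}2, & T_1: 2\xrightarrow{0|2}2, & T_2: 3\xrightarrow{1|1}1, & T_3: 3\xrightarrow{2|2}1,\\
T_4: 3\xrightarrow{3|1}3, & T_5: 3\xrightarrow{1|1}0, & T_6: 0\xrightarrow{1|0}0, & T_7: 0\xrightarrow{2|1}3,\\
T_8: 1\xrightarrow{2|2}0, & T_9: 1\xrightarrow{4|2}1, & T_{10}: 1\xrightarrow{2|3}3, &
\end{array}
\]
and $\Omega_0$ denotes their Wang shift. Labb\'e constructed a minimal subshift $X_0\subsetneq\Omega_0$ and identified it with the coding of a rotation on a torus \cite{LabS,LabM,LabR}. He conjectured that $\Omega_0\setminus X_0$ is a null set for every invariant probability measure \cite{LabS}. The conjecture is restated in \cite{LMM} as the unique ergodicity of $\Omega_0$, and to our knowledge it has remained open.

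Put $\varphi=(1+\sqrt5)/2$ and
\[
m_1=2-3\varphi\approx-2.854,\qquad m_2=\tfrac52-\varphi\approx0.882,\qquad m_3=\varphi+3\approx4.618 .
\]
Our starting point is the main theorem of Labb\'e, Mann and McLoud-Mann.

\begin{theorem}[\cite{LMM}]\label{thm:LMM}
$\NE(X_0)=\{0,m_1,m_2,m_3\}$.
\end{theorem}

\subsection*{Main results}

We extend Theorem~\ref{thm:LMM} to $\Omega_0$ and to all of its subshifts.

\begin{maintheorem}\label{thm:A}
A line is expansive for the Jeandel-Rao Wang shift $\Omega_0$ if and only if its slope $m$ satisfies
\[
\tfrac52-\varphi<m<\varphi+3 .
\]
As $Y$ ranges over the nonempty subshifts of $\Omega_0$, the set $\NE(Y)$ takes exactly the three values
\[
\{0,m_1,m_2,m_3\},\qquad [m_1,m_2]\cup\{m_3\},\qquad (\R\cup\{\infty\})\setminus(m_2,m_3).
\]
The slopes of the Conway worms of $\Omega_0$ are $0$, $m_1$, $m_2$ and $m_3$.
\end{maintheorem}

So $\Omega_0$ has uncountably many nonexpansive directions, and only four of them carry a worm. The others come from pairs of tilings that differ along three half-lines.

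To prove that a direction is expansive we must control every configuration of $\Omega_0$. A \emph{fault line} is the bottom edge of a row made only of the tile $T_0$, or only of the tile $T_1$. For $i\in\{0,1\}$, let $Z_i$ be the set of configurations of $X_0$ whose row $0$ is made only of $T_i$. Let $[x,y]$ denote the configuration equal to $x$ on the rows $j\ge0$ and to $y$ on the rows $j<0$, and let $\sigma$ be the shift action.

\begin{maintheorem}\label{thm:B}
A configuration of $\Omega_0$ has at most one fault line, and
\[
\Omega_0=X_0\cup\bigl\{\sigma^{(0,k)}[x,y] : k\in\Z,\ (x,y)\in (Z_0\times Z_0)\cup(Z_1\times Z_1)\bigr\}.
\]
Consequently $\Omega_0$ is uniquely ergodic, and every nonempty subshift of $\Omega_0$ contains $X_0$.
\end{maintheorem}

That sliding along a fault line produces tilings outside $X_0$ was shown in \cite{LabS}. Theorem~\ref{thm:B} says that gluing along such a line is the only way to leave $X_0$.

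The proofs start from the recursion that Jeandel and Rao used to establish aperiodicity. The strips and the five kinds of blocks in Sections~\ref{sec:strips} and~\ref{sec:blocks} are a geometric version of their sequence of transducers, and the method of excluding short words of blocks is also theirs. They work with transducers up to equivalence, whereas we need the tiles inside each block and the exact position of each sub-block. We therefore derive the recursion again, by hand, in that form. The new arguments are in Sections~\ref{sec:fault} to~\ref{sec:octopods}.

\subsection*{Structure of the article}

Section~\ref{sec:known} lists the published results that we use. Section~\ref{sec:strips} cuts a tiling into nested horizontal strips, and Section~\ref{sec:blocks} cuts the strips into blocks. Theorem~\ref{thm:B} is proved in Section~\ref{sec:fault} and Theorem~\ref{thm:A} in Section~\ref{sec:directions}. Section~\ref{sec:octopods} deals with octopods.

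\section{Subshifts and known results on the Jeandel-Rao Wang shift}\label{sec:known}

\subsection{Nonexpansive half-planes}

The shift acts by $(\sigma^\bn x)_\bk=x_{\bk+\bn}$, and a \emph{subshift} is a closed invariant set of configurations. The position $(i,j)$ is in column $i$ and row $j$. The line \emph{at height $j$} separates the rows $j-1$ and $j$.

\begin{lemma}[{\cite[Lemma 2.9]{ELMW}}]\label{lem:half}
A slope $m$ belongs to $\NE(Y)$ if and only if two distinct configurations of $Y$ agree on a half-plane whose boundary has slope $m$.
\end{lemma}

\begin{definition}
A set $D\subset\Z^2$ \emph{follows} the vectors $\bv_1,\dots,\bv_k$ if it lies within bounded distance of the union of the rays $\R_{\ge0}\bv_i$, and has infinitely many points within bounded distance of each ray.
\end{definition}

A linear form is bounded below on such a set exactly when it is nonnegative on every $\bv_i$. This gives the next lemma.

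\begin{lemma}\label{lem:follow}
Suppose that $D(x,y)$ follows $\bv_1,\dots,\bv_k$. Then $x$ and $y$ agree on some half-plane with boundary of slope $m$ if and only if all the $\bv_i$ lie on one closed side of the line of slope $m$ through the origin.
\end{lemma}

\subsection{Two theorems on the Jeandel-Rao tiles}

The vertical color $2$ occurs only on $T_0$ and $T_1$, so a row containing one of these tiles contains no other kind. We call it a \emph{base row}. The \emph{Fibonacci subshift} is generated by the substitution $5\mapsto54$, $4\mapsto5$. Each of its sequences avoids $44$ and is, up to a shift, the image of another of its sequences.

\begin{theorem}[\cite{JR}, see also {\cite[\S6.1]{LMM}}]\label{thm:JR}
In every configuration of $\Omega_0$, the base rows recur in both directions at distances $4$ or $5$, and the sequence of these distances belongs to the Fibonacci subshift.
\end{theorem}

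\begin{theorem}[{\cite[Theorem 1]{LabM}}]\label{thm:Lab}
The subshift $X_0\subset\Omega_0$ is minimal and uniquely ergodic. Let $\Gamma_0$ be the lattice generated by $(\varphi,0)$ and $(1,\varphi+3)$. There is a continuous map $f:X_0\to\R^2/\Gamma_0$ with $f(\sigma^\bn x)=f(x)+\bn$, whose fibers have at most $8$ elements.
\end{theorem}

Since $f$ is uniformly continuous and $f(\sigma^\bn x)-f(\sigma^\bn y)$ does not depend on $\bn$, we have
\begin{equation}\label{eq:prox}
f(x)=f(y)\quad\text{whenever $x,y\in X_0$ agree on arbitrarily large squares.}
\end{equation}

\section{Layers and strips}\label{sec:strips}

Fix a configuration of $\Omega_0$. A \emph{seam} is the bottom edge of a base row. Its colors form a word in $\{0,1\}^\Z$. A \emph{layer} consists of the $4$ or $5$ rows between consecutive seams, which we number from $0$ upwards.

\subsection{Layers of height 4 and 5}

\begin{lemma}\label{lem:isolated}
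The word of a seam contains neither $101$ nor $010$.
\end{lemma}

\begin{proof}
A color $1$ on a seam has $T_0$ and then $T_9$ above it. So $101$ would require a tile with bottom color $2$ between two copies of $T_9$. A color $0$ has $T_6$ below it. So $010$ would require a tile with top color $1$ between two copies of $T_6$. Neither tile exists.
\end{proof}

In a layer, $T_9$ can occur only in row $1$ and $T_6$ only in the last row. Record a column of the rows $0,1,2$ as an edge $\edge{ij}{u|w}{i'j'}$. Here $i,j$ are the left colors in rows $1,2$, and $i',j'$ are the right colors; $u$ is the color on the seam and $w$ is the color on top of row $2$. The possible pairs of tiles in rows $1,2$ are $(T_7,T_2)$, $(T_7,T_5)$, $(T_{10},T_4)$ and those in $\{T_3,T_8,T_9\}\times\{T_3,T_7,T_8,T_{10}\}$. The pairs $(T_8,T_3)$ and $(T_8,T_8)$ cannot be continued to the right. The other thirteen are
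\begin{equation}\label{eq:graph}
\begin{array}{llll}
\edge{03}{0|1}{30}, & \edge{03}{0|1}{31}, & \edge{30}{0|1}{13}, & \edge{31}{0|2}{10},\\
\edge{31}{0|3}{13}, & \edge{13}{0|1}{33}, & \edge{13}{1|2}{11}, & \edge{33}{0|2}{11},\\
\edge{11}{1|2}{10}, & \edge{11}{1|3}{13}, & \edge{11}{0|3}{03}, & \edge{10}{1|1}{13},\\
\edge{10}{0|1}{03}. &&&
\end{array}
\end{equation}
The last row of a layer has top colors in $\{0,1\}$. It cannot contain $T_2$, whose right neighbor would have top color $2$ or $3$. So it uses only $T_4,T_5,T_6,T_7$, and we read off the following rule.

\begin{enumerate}
\item[(R)] The bottom word of the last row avoids $13$, $22$ and $32$, and determines the row. The top color is $0$ over each $1$ that is preceded by a $1$, and is $1$ elsewhere.
\end{enumerate}

By Lemma~\ref{lem:isolated}, this bottom word also avoids $2112$. In the next two lemmas, $u|w$ stands for one specific rectangular pattern, constructed in the proof, with bottom word $u$ and top word $w$.

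\begin{lemma}\label{lem:four}
Every layer of height $4$ is a concatenation of the patterns
\begin{gather*}
\beta_0=00000|10011,\qquad \eps_0=00110|11111,\qquad \gamma_0=00000000|11100011,\\
\delta_0=00111000|11111111,\qquad \omega_0=0000011000|1110011111 .
\end{gather*}
\end{lemma}

\begin{proof}
The layer is determined by a path in \eqref{eq:graph}. By (R), the path does not use $[31]\to[13]$ or $[11]\to[10]$, and does not contain $[11]\to[13]\to[11]$. It does not contain $[10]\to[03]\to[31]$, which would produce $2112$. The cycle $[11]\to[13]\to[33]\to[11]$ has bottom word $100$, so by Lemma~\ref{lem:isolated} it can only come after the edge $[13]\to[11]$.

Hence the edge $[11]\to[03]$ recurs with bounded gaps. Cut the path after each occurrence. Each piece is a path from the left column below followed by one from the right column. We list the vertices, and the bottom and top words of the layer.
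\[
\begin{array}{ll|ll}
{}[03][30][13] & 00|10 & [13][11][03] & 10|11\\
{}[03][31][10][13] & 001|111 & [13][33][11][03] & 000|011\\
{}[03][31][10][03][30][13] & 00000|11100 & [13][11][13][33][11][03] & 11000|11111
\end{array}
\]
Four of the nine combinations contradict Lemma~\ref{lem:isolated}. The other five are those in the statement.
\end{proof}

\begin{lemma}\label{lem:five}
Every layer of height $5$ is a concatenation of the patterns
\[
\begin{array}{lll}
a_1=100|000, & a_2=00011|00000, & a_3=11111|01110,\\
a_4=100111|001100, & a_5=00011111|00001100, & a_6=11111111|01111100 .
\end{array}
\]
\end{lemma}

\begin{proof}
Row $3$ contains neither $T_6$ nor $T_9$, and by (R) it contains neither $T_2T_{10}$ nor $T_3T_8$. So it is a concatenation of
\begin{equation}\label{eq:row3}
T_4=3|1,\qquad T_5T_7=12|11,\qquad T_2T_8T_7=122|121,\qquad T_3T_{10}=22|23 .
\end{equation}
In particular, on top of row $2$ each $1$ is followed by a $2$. A path in \eqref{eq:graph} with this property is a concatenation of the cycles
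\[
\begin{array}{llll}
A=[11][13][11], & 11|32,\qquad & B=[11][13][33][11], & 100|312,\\
C=[11][10][13][11], & 111|212, & D=[11][03][31][10][13][11], & 00011|31212,
\end{array}
\]
shown with their labels. The word on top of row $2$ avoids $222$, so its factorization by \eqref{eq:row3} is unique. By \eqref{eq:row3}, $A$ is followed by $C$. Each of $BCC$, $DCC$ and $CCC$ would put $122\,122$ on top of row $2$, and hence $2112$ on top of row $3$. So the path is a concatenation of $B$, $D$, $AC$, $BC$, $DC$ and $ACC$. Applying \eqref{eq:row3} and then (R) gives $a_1,\dots,a_6$ in this order.
\end{proof}

\subsection{The hierarchy of strips}

We group the layers into \emph{strips}, in stages $n\ge-2$. At stage $n$ the following holds. Every second strip has level $n+1$. The others have level $n+2$ or $n$, and writing $5$ for the former and $4$ for the latter gives a sequence of the Fibonacci subshift.

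At stage $-2$, the layers of height $5$ have level $-1$, those of height $4$ have level $0$, and we insert an empty strip of level $-2$ between any two adjacent layers of height $5$. To pass from stage $n$ to stage $n+1$, merge each strip of level $n$ with its two neighbors into a strip of level $n+3$. These triples are disjoint, because $44$ does not occur. At each stage the sequence of $4$'s and $5$'s is the preimage of the previous one under the substitution, starting from the sequence in Theorem~\ref{thm:JR}. So the property above holds at every stage. The strips correspond to the singular factors of the Fibonacci word \cite{WW}, as in \cite{JR}.

A strip of level $n+3$ thus has a \emph{lower}, a \emph{middle} and an \emph{upper component}, of levels $n+1$, $n$, $n+1$, and it lies between two strips of level $n+2$. Every strip of level $n\ge0$ is a component of a strip of level $n+2$ or $n+3$. Every configuration has strips of all levels.

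Let $p_{-1}=1$, $p_0=2$ and $p_{n+2}=p_{n+1}+p_n$, and put
\[
q_n=p_{n+1},\qquad r_n=p_{n+2},\qquad s_n=p_{n+3},\qquad t_n=p_{n+4}.
\]
We drop the index $n$ when it is fixed. Thus $r=p+q$, $s=p+2q$ and $t=2p+3q$, and $p<q<2p$ for $n\ge0$. The heights of the strips satisfy $h_0=4$, $h_1=10$, $h_2=13$ and $h_{n+3}=2h_{n+1}+h_n$. Therefore
\begin{equation}\label{eq:height}
h_n=3q_n-2p_n-(-1)^n .
\end{equation}

\section{Decomposing the strips into blocks}\label{sec:blocks}

We describe a binary word by a \emph{background} letter and a list of \emph{marks}, outside of which it is equal to the background. On background $0$, a \emph{short} mark is $110$ and a \emph{long} mark is $111$. On background $1$, a short mark is $100$ and a long mark is $000$. The \emph{position} of a mark is the last of its three columns.

\begin{table}[h]
\[
\begin{array}{c|c|c|c}
\tau & \text{length }|\tau_n| & \text{bottom mark} & \text{top mark}\\ \hline
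\beta & r & \text{none} & \text{short, at } q\\
\eps & r & \text{short, at } r & \text{none}\\
\gamma & s & \text{none} & \text{long, at } 2q\\
\delta & s & \text{long, at } r & \text{none}\\
\omega & 2r & \text{short, at } s & \text{short, at } r
\end{array}
\]
\caption{The blocks of level $n$ with origin $0$.}\label{tab:marks}
\end{table}

\begin{table}[h]
\[
\begin{array}{c|c|c|c}
\tau & \text{lower word }\lambda(\tau) & \text{middle word} & \text{upper word }\mu(\tau)\\
 & \text{level $n+1$, origin $0$} & \text{level $n$, origin $r_n$} & \text{level $n+1$, origin $s_n$}\\ \hline
\beta & \gamma\beta & \delta\eps\gamma & \beta\delta\\
\eps & \gamma\eps & \delta\beta\gamma & \eps\delta\\
\gamma & \gamma\gamma\beta & \delta\beta\delta\eps\gamma & \eps\gamma\delta\\
\delta & \gamma\delta\beta & \delta\beta\gamma\eps\gamma & \eps\delta\delta\\
\omega & \gamma\gamma\eps\beta & \delta\beta\delta\gamma\eps\gamma & \eps\beta\delta\delta
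\end{array}
\]
\caption{The three components of the block $\tau_{n+3}$ with origin $0$.}\label{tab:subst}
\end{table}

\begin{proposition}\label{prop:blocks}
For each $n\ge0$ there are integers $o_n(0)=0,o_n(1),\dots,o_n(h_n-1)$, with $|o_n(j+1)-o_n(j)|\le7$, and patterns $\tau_n$ for $\tau\in\{\beta,\eps,\gamma,\delta,\omega\}$, with supports
\[
\{(i,j): 0\le j<h_n,\ \ 0<i-o_n(j)\le|\tau_n|\},
\]
such that the following hold.
\begin{enumerate}[\rm(i)]
\item The bottom word of $\tau_n$ has background $n\bmod2$ and its top word has the other background. The lengths and marks are those of Table~\ref{tab:marks}.
\item Every strip of level $n$ in a configuration of $\Omega_0$ is a concatenation of these patterns.
\item For $n\ge0$, the pattern $\tau_{n+3}$ is given by Table~\ref{tab:subst}. The lower and upper words in that table are also correct for $n=-1$.
\end{enumerate}
\end{proposition}

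We call $\tau_n$ the \emph{block} of level $n$ and type $\tau$. Once translated by $c$ columns, it has \emph{origin} $c$ and \emph{end} $c+|\tau_n|$. In a concatenation, the end of each block is the origin of the next.

Lemma~\ref{lem:four} proves the proposition at level $0$, with $o_0=0$. After some preparation we treat levels $1$ and $2$, and then the inductive step.

\subsection{Matching the marks}

Table~\ref{tab:marks} shows that, on either side of a concatenation of blocks of level $n$,
\begin{equation}\label{eq:gap}
\text{two marks are at least $r_n$ apart, and two long marks are at least $s_n$ apart.}
\end{equation}
As $r_n\ge5$, the marks can be recovered from the word. So two adjacent strips of consecutive levels have the same marks on their common seam.

\begin{lemma}\label{lem:fillers}
Suppose that two adjacent strips, of levels $n\ge0$ and $n+1$, are concatenations of blocks satisfying {\rm(i)}. Consider the strip of level $n$.

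If it is the lower one, the word between two consecutive blocks with a top mark is $\varnothing$, or a word in $\eps,\delta$, and the strip avoids $\beta\beta$, $\gamma\beta$ and $\gamma\gamma$. Hence its factors over $\{\beta,\gamma\}$ are among $\varnothing,\beta,\gamma,\beta\gamma$.

If it is the upper one, it avoids $\eps\eps$, $\eps\delta$ and $\delta\delta$. Hence its factors over $\{\eps,\delta\}$ are among $\varnothing,\eps,\delta,\delta\eps$.
\end{lemma}

\begin{proof}
On the common seam, the excluded words would give two marks at distance $r_n$ or two long marks at distance $s_n$. This contradicts \eqref{eq:gap} at level $n+1$.
\end{proof}

When one concatenation lies on another, a \emph{contact} is a pair (lower pattern, upper pattern) sharing a mark. Its \emph{entry} is the origin of the upper pattern minus that of the lower one. Its \emph{exit} is the same difference for the ends. The patterns strictly between two consecutive contacts form a lower and an upper \emph{filler}, and
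\begin{equation}\label{eq:contact}
\text{next entry}-\text{previous exit}=|\text{upper filler}|-|\text{lower filler}| .
\end{equation}

\subsection{Strips of level 1}\label{sec:level1}

Such a strip consists of two layers of height $5$. Let $w$ be the word between them. The top word of each $a_i$ begins and ends with $0$, so the runs of $1$'s in $w$ have length at most $5$. Hence the upper layer uses only $a_1,\dots,a_5$. Their bottom words give two facts about $w$.
\begin{enumerate}[(a)]
\item Every run of $0$'s has length $2$, $3$ or $5$.
\item For a run of exactly three $1$'s, the run of $0$'s on its left has length $2$ if and only if the one on its right has length $3$.
\end{enumerate}
Indeed, a run as in (b) is either the end of $a_4$, followed by $a_2$ or $a_5$, or the end of $a_2$ together with the first letter of $a_1$ or $a_4$.

Now consider the lower layer. By (a), it does not contain $a_2$, and each of $a_1,a_4,a_5,a_6$ is followed by $a_3$ or $a_6$, with a run of three or five $0$'s at the junction. By (b), an $a_3$ in this position is not followed by $a_4$, while $a_3a_3$ is always followed by $a_4$. So the lower layer is a concatenation of the five words in the first line below.
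\[
\begin{array}{c|ccccc}
 & \beta_1 & \eps_1 & \gamma_1 & \delta_1 & \omega_1\\ \hline
\text{lower layer, origin }0 & a_6 & a_3a_1 & a_3a_6 & a_3a_5 & a_3a_3a_4\\
\text{upper layer, origin }-2 & a_5 & a_2a_1 & a_2a_1a_3 & a_2a_1a_2 & a_2a_4a_2
\end{array}
\]
At each junction of these words, $w$ reads $00\cdot01$. In the upper layer, the factor $0001$ can only be the beginning of $a_2$ or $a_5$. So the upper layer is cut two columns before each junction. Between two such cuts, $w$ has only one factorization, which is given in the second line. This defines the blocks of level $1$. Their marks agree with Table~\ref{tab:marks} for $(q,r,s)=(5,8,13)$.

\subsection{Strips of level 2}

The three layers have heights $4,5,4$, and the strip lies between two strips of level $1$. So Lemma~\ref{lem:fillers} applies to the outer layers. The middle layer contains no $a_6$, whose top word has five consecutive $1$'s, and no $a_3a_3$, by \eqref{eq:gap}.

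The contacts between the lower and middle layers are
\[
\begin{array}{c|cccccc}
 & (\beta,a_1) & (\beta,a_4) & (\gamma,a_2) & (\gamma,a_5) & (\omega,a_1) & (\omega,a_4)\\ \hline
\text{entry} & 0&0&3&3&2&2\\
\text{exit} & -2&1&0&3&-5&-2
\end{array}
\]
The middle filler is $\varnothing$ or $a_3$, and the lower filler is $\varnothing$, $\eps$, $\delta$ or $\delta\eps$. So the right side of \eqref{eq:contact} is in $\{5,0,-3,-5,-8,-13\}$. It follows that the entry $2$ has no predecessor and the exit $1$ has no successor. We solve \eqref{eq:contact} for the three remaining contacts and cut before each $\gamma$. The two layers are then concatenations of the following pieces, where the middle word starts $3$ columns after the lower word.
\[
\begin{array}{c|l|l|l}
 & \text{lower} & \text{middle} & \text{top word of the middle layer}\\ \hline
P_1 & \gamma\beta & a_2a_1a_3 & 0^9\,111\,0\\
P_2 & \gamma\eps\beta & a_2a_3a_1a_3 & 0^6\,111\,0^5\,111\,0\\
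P_3 & \gamma & a_5 & 0^4\,11\,00\\
P_4 & \gamma\eps & a_5a_3 & 0^4\,11\,0^3\,111\,0\\
P_5 & \gamma\delta\beta & a_5a_3a_1a_3 & 0^4\,11\,0^3\,111\,0^5\,111\,0
\end{array}
\]

In the upper layer, the filler between consecutive bottom marks is $\varnothing$, $\beta$, $\gamma$ or $\beta\gamma$. It is determined by its length $e\in\{0,5,8,13\}$. By the last table, a run of exactly two $1$'s is followed by $0^3111$, $0^8111$, $0^{11}111$ or $0^6110$. The run in a block $\omega$ would be followed by $0^{5+e}111$, $0^{5+e}110$ or $0^{8+e}110$. So the upper layer contains no $\omega$.

There are therefore $3+e$ zeros after a run $11$, and $5+e$ zeros after a run $111$. Since $3+e\neq6$, each $P_3$ is followed by $P_1$ or $P_2$. Since $5+e\ne7$, each $P_2$ is preceded by $P_3$. The pieces thus group into $P_1$, $P_4$, $P_3P_1$, $P_5$ and $P_3P_2$. The numbers of zeros force the upper words $\beta\delta$, $\eps\delta$, $\eps\gamma\delta$, $\eps\delta\delta$ and $\eps\beta\delta\delta$, starting $2$ columns after the middle word.

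This defines $\beta_2,\eps_2,\gamma_2,\delta_2,\omega_2$, with layers of origins $0,3,5$, and proves (iii) for $n=-1$. The marks are checked at the end of the next subsection.

\subsection{The inductive step}

Let $n\ge0$. Assume (i) and (ii) at levels $n,n+1,n+2$, and consider a strip of level $n+3$. Lemma~\ref{lem:fillers} applies to its middle component from both sides, to its lower component from below, and to its upper component from above. So all fillers on the two inner seams are among the words listed in that lemma. Their lengths are $0,r,s,t$ in the middle component and $0,s,t,s+t$ in the outer ones. The values of $|\text{middle filler}|-|\text{outer filler}|$ are
\begin{equation}\label{eq:diff}
\begin{array}{c|cccc}
\text{middle}\backslash\text{outer} & 0&s&t&s+t\\ \hline
0 & 0&-s&-t&-s-t\\
r & r&-q&-s&-2s\\
s & s&0&-r&-t\\
t & t&r&0&-s
\end{array}
\end{equation}
Since $p<q<2p$, we have
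\[
-q<-p<0<q-p<q<2q-p<r<2q<s<3q<p+3q<t .
\]
So no element of $E=\{-p,\ q-p,\ q,\ 2q-p,\ 2q,\ 3q,\ p+3q\}$ appears in \eqref{eq:diff}.

\subsubsection*{The lower seam}
The contacts (lower, middle) are
\[
\begin{array}{c|ccccc}
 & (\beta,\eps) & (\gamma,\delta) & (\omega,\eps) & (\beta,\omega) & (\omega,\omega)\\ \hline
\text{entry} & 0&r&q&-q&0\\
\text{exit} & -q&0&-s&p-q&-2q
\end{array}
\]
Any entry minus either of the last two exits lies in $E$. So the last two contacts have no successor and do not occur. The entry $q$ minus any of the first three exits lies in $E$, so $(\omega,\eps)$ does not occur. Also $(\beta,\eps)$ cannot follow itself, as $q\in E$. For the other transitions, \eqref{eq:diff} gives these fillers, written (middle; outer):
\[
\begin{array}{ll}
(\beta,\eps)\to(\gamma,\delta): & (\gamma;\varnothing),\\
(\gamma,\delta)\to(\beta,\eps): & (\varnothing;\varnothing),\ (\gamma;\eps),\ (\beta\gamma;\delta),\\
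(\gamma,\delta)\to(\gamma,\delta): & (\beta;\varnothing),\ (\beta\gamma;\eps).
\end{array}
\]

\subsubsection*{The upper seam}
We now know that the middle component contains no $\omega$. The contacts (middle, upper) are $(\beta,\eps)$, $(\gamma,\delta)$ and $(\beta,\omega)$, with entries $-r,-p,-2r$ and exits $-p,q,q-p$. This time, an exit minus the next entry must appear in \eqref{eq:diff}. For the exit $q-p$, all three differences lie in $E$, so $(\beta,\omega)$ does not occur. Again $(\beta,\eps)$ cannot follow itself. The remaining fillers are
\[
\begin{array}{ll}
(\gamma,\delta)\to(\beta,\eps): & (\delta;\varnothing),\\
(\beta,\eps)\to(\gamma,\delta): & (\varnothing;\varnothing),\ (\delta;\beta),\ (\delta\eps;\gamma),\\
(\gamma,\delta)\to(\gamma,\delta): & (\eps;\varnothing),\ (\delta\eps;\beta).
\end{array}
\]

\begin{proof}[End of the proof of Proposition~\ref{prop:blocks}]
By the first list, the word between consecutive $\delta$'s in the middle component is $\eps\gamma$, $\gamma\eps\gamma$, $\beta\gamma\eps\gamma$, $\beta$ or $\beta\gamma$. By the second list, $\gamma\delta\gamma$ and $\beta\delta\beta$ do not occur there. Cutting in the middle of every factor $\gamma\delta$ therefore leaves only the five middle words of Table~\ref{tab:subst}. The two lists then determine the lower and upper words. The lower contact $(\gamma,\delta)$ has entry $r$ and the upper one has exit $q$, so the origins are $0$, $r$ and $r+q=s$. This proves (ii) and (iii).

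The following check of (i) is valid for $n\ge-1$. We have $(q_{n+3},r_{n+3},s_{n+3})=(t,s+t,s+2t)$, so the lower words have the required lengths. The bottom marks of $\gamma\eps$, $\gamma\delta\beta$ and $\gamma\gamma\eps\beta$ are at $t+s$, $t+s$ and $2t+s$. The top marks of $\beta\delta$, $\eps\gamma\delta$ and $\eps\beta\delta\delta$, placed at origin $s$, are at $s+r=t$, $2s+2r=2t$ and $2s+r=s+t$. These marks have the required kinds, and there are no others.

It remains to bound the jumps of $o_n$. They are at most $3$ for $n\le2$. Let $\kappa_n=3$ for even $n$ and $\kappa_n=7$ for odd $n$. Then $o_n(h_n-1)=q_n-\kappa_n$: the values for $n=0,1,2$ are $0,-2,5$, and the identity $s_n+q_{n+1}=q_{n+3}$ gives the induction. So the two new jumps at level $n+3$ are $r-(q_{n+1}-\kappa_{n+1})=\kappa_{n+1}$ and $s-(r+q-\kappa_n)=\kappa_n$.
\end{proof}

\begin{lemma}\label{lem:unique}
Every strip of level $n\ge0$ is, in exactly one way, a concatenation of blocks of types $\beta,\eps,\gamma,\delta$. In every configuration of $\Omega_0$, all four types occur at every level.
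\end{lemma}

\begin{proof}
The strip is a component of a larger strip, and no word in Table~\ref{tab:subst} contains $\omega$. Each of the four other blocks has exactly one mark, which determines its type and origin. Finally, every block of level $n+6$ contains $\gamma_{n+3}$, whose middle word contains all four types.
\end{proof}

From now on, we use only this decomposition.

\begin{remark}\label{rem:sym}
Tables~\ref{tab:marks} and~\ref{tab:subst} have a symmetry. Exchange top with bottom, $\beta$ with $\eps$, and $\gamma$ with $\delta$. Give a block of level $n$ with origin $c$ and end $c'$ the new origin $-c'-q_n$ and the new end $-c-q_n$. A mark at position $k$ becomes a mark of the same kind at position $-k$, and Table~\ref{tab:subst} is preserved, origins included. This is not a symmetry of the tiles. We apply it only to arguments about types and positions of blocks.
\end{remark}

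\section{Fault lines in the Jeandel-Rao Wang shift}\label{sec:fault}

\subsection{Patterns inside a strip}

In Table~\ref{tab:subst}, all lower words begin with $\gamma$, all middle words begin with $\delta$ and end with $\gamma$, and all upper words end with $\delta$. This acts like the border forcing of Kellendonk \cite{Kel}, and spares us from listing which blocks can be adjacent.

\begin{lemma}\label{lem:legal}
Let $N\ge1$ and let $n$ be large enough. Every $N\times N$ pattern inside a strip of level $n+3$ of a configuration of $\Omega_0$ also occurs in a strip of level $n+3$ of a configuration of $X_0$, at the same height within the strip.
\end{lemma}

\begin{proof}
Take $h_n\ge N$ and $s_n\ge8N$, and let $Q$ be the square. Numbering the rows from the bottom of the strip, the quantity $i-o_{n+3}(j)$ varies by less than $8N$ on $Q$. Also, $Q$ misses one of the two outer components.

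Suppose that it misses the upper one. Let $\tau$ be the type of the leftmost block of level $n+3$ that meets $Q$. Then $Q$ is covered by this block, together with the first lower sub-block $\gamma_{n+1}$ and the first middle sub-block $\delta_n$ of the next block. These two sub-blocks do not depend on the type of the next block. So the pattern appears at every occurrence of $\tau_{n+3}$ in a strip, and there is such an occurrence in $X_0$ by Lemma~\ref{lem:unique}.

If $Q$ misses the lower component, use the rightmost block that meets $Q$, together with the last middle sub-block $\gamma_n$ and the last upper sub-block $\delta_{n+1}$ of the previous block.
\end{proof}

\subsection{Persistent seams}

A seam is \emph{persistent} if it separates two strips at every stage.

\begin{lemma}\label{lem:persistent}
A configuration has at most one persistent seam. For such a seam there is $b\in\{0,1\}$ such that, for all large $n\equiv b\pmod 2$, it is the bottom of a strip of level $n$ and the top of a strip of level $n+1$. Its word has background $b$ and at most one mark. The word of any other seam has infinitely many $0$'s and infinitely many $1$'s.
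\end{lemma}

\begin{proof}
Uniqueness holds because $h_n\to\infty$. The strip resting on a persistent seam can only be merged as a lower component, which raises the level by $2$. Likewise the strip under it is always merged as an upper component. Adjacent strips have levels of opposite parity. This gives $b$, and \eqref{eq:gap} leaves room for at most one mark.

Any other seam lies between components of some strip. If that strip has level $1$, the claim follows from Section~\ref{sec:level1}. Otherwise the seam has infinitely many marks, since each $\lambda(\tau)$ contains $\gamma$ and each $\mu(\tau)$ contains $\delta$.
\end{proof}

Thus a fault line is the same thing as a persistent seam without a mark.

\subsection{Centered half-planes}

Fix a background $b$. We call the words
\[
C_1=\beta\gamma,\qquad C_2=\eps\gamma,\qquad C_3=\delta\beta,\qquad C_4=\gamma\beta
\]
the \emph{cores}. They all satisfy $\lambda(C_i)=\gamma\,C_i\,\gamma\beta$. For each $n\equiv b\pmod2$, place $C_i$ at level $n$, with origin $-r_n$ and bottom at height $0$. Since $r_{n+2}=r_n+s_n$, each of these patterns is contained in the next one, which extends it on both sides. Their union is a pattern $U_i$ defined on all rows $j\ge0$.

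Symmetrically, place the words $\delta\eps$, $\delta\beta$, $\eps\gamma$, $\eps\delta$ at the levels $n\not\equiv b\pmod 2$, with end $p_n$ and top at height $0$. We obtain patterns $V_1,V_2,V_3,V_4$ on the rows $j<0$. At height $0$, both $U_i$ and $V_i$ have background $b$. They have no mark there if $i\in\{1,4\}$, a short mark at $0$ if $i=2$, and a long mark at $0$ if $i=3$.

Suppose that a configuration has a persistent seam at height $0$. Its upper half is \emph{centered at $c$} if, for all large $n\equiv b\pmod2$, the strip of level $n$ resting on the seam has a block with origin $c-r_n$. Its lower half is centered at $c$ if the strips under the seam have, for all large levels $n$, a block with end $c+p_n$.

\begin{lemma}\label{lem:centered}
\begin{enumerate}[\rm(i)]
\item An upper half centered at $c$ is one of the $U_i$ translated by $(c,0)$. A lower half centered at $c$ is one of the $V_i$ translated by $(c,0)$.
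\item For both backgrounds and all $i$, the configuration $[U_i,V_i]$ belongs to $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a strip of level $n+2$ has a block $\tau$ with origin $c-r_{n+2}$. Its lower component contains $\lambda(\tau)\gamma$ at that origin. This word begins with $\gamma C_i$, where $C_i$ is the core whose first letter is $\tau$. So the lower component contains $C_i$ with origin $c-r_n$. In a centered upper half, the same core therefore occurs at all large levels. With Remark~\ref{rem:sym}, this proves (i).

For (ii), let $n\equiv b\pmod2$ be large. By Lemma~\ref{lem:unique}, we can choose in $X_0$ a block of level $n+3$ and origin $0$, of type $\eps,\beta,\gamma,\delta$ for $i=1,2,3,4$ respectively. Put $c=t+r$ if $i\le2$, and $c=t+2r$ if $i\geq3$. By Table~\ref{tab:subst}, the middle word has a block with origin $c-r_n$, of type $\beta,\eps,\delta,\gamma$ respectively. The second block of the lower word has end $c+p_{n+1}$, and has type $\eps,\beta,\gamma,\delta$ respectively.

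Apply the first paragraph, and its symmetric version, at the seam between these two words. It shows that the pattern of level $n-2$ defining $U_i$ lies on the pattern of level $n-1$ defining $V_i$, both translated by $c$ columns. As $n$ is arbitrary, every finite pattern of $[U_i,V_i]$ occurs in $X_0$.
\end{proof}

\begin{lemma}\label{lem:marked}
A configuration with a persistent seam carrying a mark is a translate of $[U_2,V_2]$ or of $[U_3,V_3]$. In particular, it belongs to $X_0$.
\end{lemma}

\begin{proof}
Put the seam at height $0$ and the mark at position $0$. By Table~\ref{tab:marks}, a block of level $n$ with this bottom mark has origin $-r_n$, and one with this top mark has end $p_n$. So both halves are centered at $0$. By Lemma~\ref{lem:centered}, the kind of the mark determines them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}
Let $z\in\Omega_0$. By Lemma~\ref{lem:persistent}, it has at most one fault line. If $z$ has no persistent seam, every square lies inside strips of arbitrarily high level, so $z\in X_0$ by Lemma~\ref{lem:legal}. If $z$ has a persistent seam with a mark, then $z\in X_0$ by Lemma~\ref{lem:marked}.

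Otherwise $z$ has a fault line. After a vertical shift, its row $0$ is made only of $T_i$, with $i\in\{0,1\}$. Every square in the rows $j\ge0$ lies inside strips of arbitrarily high level. By Lemma~\ref{lem:legal} and compactness, $z$ agrees on these rows with some $x\in X_0$, and then $x\in Z_i$.

An $N\times N$ square in the rows $-N,\dots,-1$ lies at the top of strips of arbitrarily high level. So its pattern occurs at the top of a strip in $X_0$. The next row there is a base row, whose tiles are determined by their bottom colors. Hence the pattern occurs in $X_0$ together with the $N$ tiles $T_i$ above it. By compactness, $z$ agrees on the rows $j\le0$ with some $y\in Z_i$. Thus $z=[x,y]$. Conversely, $[x,y]$ is valid for all $x,y\in Z_i$, because $x$ and $y$ have the same row $0$.

The sets of configurations with a fault line at height $k$, for $k\in\Z$, are disjoint translates of one closed set. So they are null for every invariant probability measure. Every such measure is therefore carried by $X_0$, and is unique by Theorem~\ref{thm:Lab}. A nonempty subshift of $\Omega_0$ carries an invariant probability measure. So it meets $X_0$, and contains $X_0$ by minimality.
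\end{proof}

\section{Calculating the nonexpansive directions for $\Omega_0$}\label{sec:directions}

The vectors
\[
\bd_1=(-1,\,3\varphi-2),\qquad \bd_2=(2\varphi,\,3\varphi-2),\qquad \bd_3=(\varphi-1,\,3\varphi-2)
\]
have slopes $m_1,m_2,m_3$. Note that $\bd_3$ is a combination of $\bd_1$ and $\bd_2$ with positive coefficients.

\subsection{Three half-worms}

\begin{lemma}\label{lem:flips}
Let $1\le k<l\le4$. Then $D(U_k,U_l)$ follows $\bd_k,\dots,\bd_{l-1}$, and $D(V_k,V_l)$ follows $-\bd_k,\dots,-\bd_{l-1}$.
\end{lemma}

\begin{proof}
Call the replacements $\beta\leftrightarrow\eps$, $\eps\gamma\leftrightarrow\delta\beta$ and $\delta\leftrightarrow\gamma$ the \emph{flips} of kinds $1$, $2$ and $3$. They preserve lengths. A flip of level $n$ changes the bottom marks at exactly one point, $r_n$ columns after its origin, which we call its \emph{foot}. It changes the top marks at exactly one point, its \emph{head}. By Table~\ref{tab:marks}, the vector from foot to head is
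\[
\bv_{1,n}=(-p_n,h_n),\qquad \bv_{2,n}=(2q_n,h_n),\qquad \bv_{3,n}=(q_n-p_n,h_n),
\]
according to the kind. By Table~\ref{tab:subst}, a flip of level $n+3$ amounts to one flip of the same kind in each component, at the place marked $\ast$:
\[
\begin{array}{c|c|c|c}
\text{kind} & \text{lower} & \text{middle} & \text{upper}\\ \hline
1 & \gamma\,\ast & \delta\ast\gamma & \ast\,\delta\\
2 & \gamma\ast\gamma\beta & \delta\beta\gamma\ast\delta\eps\gamma & \eps\delta\ast\delta\\
3 & \gamma\ast\beta & \delta\beta\ast\eps\gamma & \eps\ast\delta
\end{array}
\]
If the large flip has kind $i$ and foot $F$, adding up lengths shows that the three small flips have feet $F$, $F+\bv_{i,n+1}$ and $F+\bv_{i,n+1}+\bv_{i,n}$.

Let $\psi$ be a nonzero linear form with $\psi(\bd_i)=0$. From \eqref{eq:height} and $q_n-\varphi p_n=O(\varphi^{-n})$ we get
\[
\psi\bigl(\bv_{i,n}+(0,(-1)^n)\bigr)=O(\varphi^{-n}).
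\]
Give a flip of kind $i$, level $n$ and foot $F$ the weight $\psi(F+(0,n\bmod2))$. Then the weights of the three small flips differ from that of the large flip by $O(\varphi^{-n})$. Subdivide repeatedly, down to flips of level at most $2$, which have bounded size. The errors are summable. So every tile changed by a flip of kind $i$ lies near the line through its foot with direction $\bd_i$, at a distance bounded independently of the level.

At every level, the patterns defining $U_i$ and $U_{i+1}$ differ by a flip of kind $i$ with foot $(0,0)$. A tile is changed next to the head of each of these flips. So $D(U_i,U_{i+1})$ follows $\bd_i$. The patterns defining $V_i$ and $V_{i+1}$ differ by a flip of kind $i$ with head $(0,0)$, so $D(V_i,V_{i+1})$ follows $-\bd_i$. Sets that follow different rays have finite intersection, and the general case follows.
\end{proof}

\subsection{Pairs that agree on a half-plane}

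\begin{lemma}\label{lem:asymptotic}
Let $x,y\in\Omega_0$ have a persistent seam at height $0$. Suppose that they agree on a left half-line in every row, or on a right half-line in every row. Then their upper halves are equal, or are centered at a common point. The same holds for their lower halves.
\end{lemma}

\begin{proof}
The two seams have the same background $b$. By Remark~\ref{rem:sym}, it suffices to treat the upper halves, which we assume distinct. Let $n\equiv b\pmod2$ be large. The two strips of level $n$ resting on the seam are distinct. Their decompositions agree on a half-line, since blocks are determined by marks. The decomposition at level $n$ is the image under $\lambda$ of the one at level $n+2$.

\emph{Agreement on the left.} Let $c_n$ be the common origin of the first blocks that differ. Each $\lambda(\tau)$ begins with $\gamma\tau$, so $c_n=c_{n+2}+s_n$. Hence $c_n+r_n$ is constant, and both halves are centered at this value.

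\emph{Agreement on the right.} Let $e_n$ be the common end of the last blocks that differ, and let $\pi_n$ be the unordered pair of their types. Compare the images under $\lambda$ from the right, noting that each image ends with $\beta$ or $\eps$. We find
\[
\begin{array}{l|l|l}
\pi_{n+2} & \pi_n & e_{n+2}-e_n\\ \hline
\text{any pair containing }\eps & \{\beta,\eps\} & 0\\
\{\beta,\delta\}\text{ or }\{\gamma,\delta\} & \{\gamma,\delta\} & r_n\\
\{\beta,\gamma\} & \{\beta,\gamma\}\text{ or }\{\eps,\gamma\} & r_n+s_n
\end{array}
\]
The only cycles of this relation are three loops. So $\pi_n$ is constant for large $n$, and there are three cases. We use the identity $s_{n+2}=r_n+2s_n$.

If $\pi_n=\{\beta,\eps\}$, then $c=e_n$ is constant, and both blocks have origin $c-r_n$.

If $\pi_n=\{\gamma,\delta\}$, then $c=e_n-s_n+r_n$ is constant, and both blocks have origin $c-r_n$.

If $\pi_n=\{\beta,\gamma\}$, then $c=e_n-s_n$ is constant. The block $\beta$ is the last letter of an image under $\lambda$, so it is preceded by a block of length $s_n$. The block $\gamma$ is the first letter of an image, so it is preceded by a block of length $r_n$. Both preceding blocks have origin $c-r_n$.
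\end{proof}

\begin{proposition}\label{prop:pairs}
Let $x\ne y$ in $\Omega_0$ agree on a half-plane whose boundary is not horizontal. Then one of the following holds.
\begin{enumerate}[\rm(1)]
\item Both $x$ and $y$ belong to $X_0$.
\item $D(x,y)$ follows $\bd_1,\bd_2,\bd_3$, or follows their opposites.
\item $D(x,y)$ follows $-\bd_1,\bd_2,\bd_3$, or follows their opposites, and one of $x,y$ is a translate of $[U_1,V_4]$ or $[U_4,V_1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The half-plane meets every row, so $x$ and $y$ have the same base rows and hence the same hierarchy of strips. Suppose that (1) fails. By Theorem~\ref{thm:B}, we may assume that $y$ has a fault line at height $0$. This seam is then persistent for $x$ too, and Lemma~\ref{lem:asymptotic} applies.

Suppose that the seam of $x$ has no mark. By Lemma~\ref{lem:centered}, the upper halves are equal or are a common translate of $U_1$ and $U_4$. Likewise the lower halves are equal or are a common translate of $V_1$ and $V_4$. If both pairs of halves differed, $D(x,y)$ would follow all six vectors $\pm\bd_i$, contrary to Lemma~\ref{lem:follow}. So exactly one pair differs, and Lemma~\ref{lem:flips} gives (2).

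Suppose that the seam of $x$ has a mark, which we put at position $0$. By Lemma~\ref{lem:marked}, $x=[U_i,V_i]$ with $i\in\{2,3\}$. Each half of $y$ differs from that of $x$, so the two have a common center. By Lemma~\ref{lem:centered}, this center is the position of the mark. Hence $y=[U_k,V_l]$ with $k,l\in\{1,4\}$, and $k\ne l$ because (1) fails. By Lemma~\ref{lem:flips}, $D(x,y)$ follows these vectors:
\begin{equation}\label{eq:tripods}
\begin{array}{c|c|c}
 & y=[U_1,V_4] & y=[U_4,V_1]\\ \hline
x=[U_2,V_2] & \bd_1,-\bd_2,-\bd_3 & -\bd_1,\bd_2,\bd_3\\
x=[U_3,V_3] & \bd_1,\bd_2,-\bd_3 & -\bd_1,-\bd_2,\bd_3
\end{array}
\end{equation}
The triples in the last line positively span the plane, so Lemma~\ref{lem:follow} excludes them. This leaves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}
The vectors $\bd_1,\bd_2,\bd_3$ generate the cone with edges $\bd_1$ and $\bd_2$. By Lemma~\ref{lem:follow}, a pair as in (2) agrees on a half-plane with boundary of slope $m$ exactly when $m$ belongs to
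\[
I=[m_1,m_2].
\]
The vectors $-\bd_1,\bd_2,\bd_3$ generate the cone with edges $-\bd_1$ and $\bd_3$. So for a pair as in (3), the corresponding set of slopes is
\[
J=(\R\cup\{\infty\})\setminus(m_1,m_3).
\]

Let $Y\subset\Omega_0$ be a nonempty subshift. It contains $X_0$ by Theorem~\ref{thm:B}, so $\NE(Y)\supset\{0,m_1,m_2,m_3\}$. By Lemma~\ref{lem:half}, Proposition~\ref{prop:pairs} and Theorem~\ref{thm:LMM}, the set $\NE(Y)$ consists of these four slopes, together with $I$ if $Y$ has a pair as in (2), and with $J$ if $Y$ has a pair as in (3). In the last case, $Y$ contains $[U_1,V_4]$ or $[U_4,V_1]$. Either one forms a pair as in (2) with $[U_1,V_1]\in X_0$. So $\NE(Y)$ is one of the three sets in the statement. The same observation shows that $[U_1,V_4]$ and $[U_4,V_1]$ are not in $X_0$.

The first set is $\NE(X_0)$. The configuration $[U_1,V_4]$ is valid, and by \eqref{eq:tripods} it forms a pair as in (3) with $[U_2,V_2]$. Hence
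\[
\NE(\Omega_0)=I\cup J=(\R\cup\{\infty\})\setminus(m_2,m_3).
\]

To realize the second set, let
\[
K=\{[x,y]: x,y\in Z_0,\ f(x)-f(y)=(1,0)\},\qquad Y=X_0\cup\bigcup_{k\in\Z}\sigma^{(0,k)}K .
\]
The set $K$ is compact and invariant under horizontal shifts. A limit of configurations in $\sigma^{(0,k)}K$, with $|k|\to\infty$, has only patterns of $X_0$. So $Y$ is a subshift. With background $1$, the configurations $x=[U_1,V_1]$ and $x'=[U_4,V_4]$ are in $Z_0$, and $f(x)=f(x')$ by \eqref{eq:prox}. For $y=\sigma^{(-1,0)}x$, the configurations $[x,y]$ and $[x',y]$ lie in $K$ and form a pair as in (2).

If $Y$ had a pair as in (3), some $[u,w]\in K$ would be a translate of $[U_1,V_4]$ or $[U_4,V_1]$. Then $u$ and $w$ would each agree, on arbitrarily large squares, with the same translate of $[U_1,V_1]$. By \eqref{eq:prox}, $f(u)=f(w)$, which is impossible since $(1,0)\notin\Gamma_0$. Thus $\NE(Y)=I\cup\{m_3\}$.

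Finally, the sets $D(x,y)$ in (2) and (3) do not stay near a line. So a Conway worm that is not horizontal comes from a pair in $X_0$, and its slope is $m_1$, $m_2$ or $m_3$. The pair $[U_i,V_i]$, $[U_{i+1},V_{i+1}]$ gives a worm of slope $m_i$. A worm of slope $0$ is obtained, as in \cite{LMM}, by replacing a row of $T_0$ under a row of $T_9$ with a row of $T_6$ under a row of $T_1$.
\end{proof}

\section{Octopods and further questions}\label{sec:octopods}

In the cartwheel tilings of \cite{LMM}, eight half-worms leave a central region. Resolving them independently gives $2^8$ tilings of the outside of that region, and \cite[\S7]{LMM} asks how many of the resulting \emph{octopods} are essential holes. This means that the hole cannot be filled and that it forces the tiling around it. Theorem~\ref{thm:B} gives information on the first condition.

Let $w=[U_1,V_1]$, with background $1$. Let $\mathcal C$ be the set of configurations of $\Omega_0$ that differ from $w$ only within bounded distance of the four lines of slopes $0,m_1,m_2,m_3$ through the origin.

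\begin{proposition}\label{prop:twelve}
The set $\mathcal C$ has exactly $12$ elements, of which $8$ belong to $X_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flips}, $\mathcal C$ contains the six configurations $[U_i,V_i]$, $[U_1,V_4]$ and $[U_4,V_1]$ of background $1$.

Change the resolution of the horizontal worm in $[U_1,V_1]$ and in $[U_4,V_4]$. This gives two elements of $\mathcal C$ with a fault line of background $0$ at height $1$. They differ in both halves, and at finitely many places in each row. By Lemma~\ref{lem:asymptotic}, their upper halves are centered at some $c$ and their lower halves at some $c'$. So the translates by $(c,1)$ and by $(c',1)$ of the configuration $[U_1,V_1]$ of background $0$ both agree with $w$ on arbitrarily large squares. By \eqref{eq:prox}, $(c-c',0)\in\Gamma_0$, and hence $c=c'$. Therefore the six configurations of background $0$, translated by $(c,1)$, also belong to $\mathcal C$.

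Eight of these twelve configurations are translates of some $[U_i,V_i]$. By \eqref{eq:prox} and Theorem~\ref{thm:Lab}, they form the whole fiber $f^{-1}(f(w))$, which is thus $\mathcal C\cap X_0$. By Theorem~\ref{thm:B} and \eqref{eq:prox}, any other element of $\mathcal C$ is glued from two elements of this fiber with a common fault line. So it is one of the remaining four.
\end{proof}

The fiber $f^{-1}(f(w))$ contains a pair that differs along several directions. By \cite[\S5.3]{LMM}, it is therefore the fiber of the cartwheel tilings, up to translation. It follows that at least $244$ of the $256$ combinations leave a hole that cannot be filled, even after removing any finite number of tiles. Our method says nothing about the second condition, since it applies to tilings of the whole plane.

\begin{question}
Which of these unfillable holes force the tiling around them?
\end{question}

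\end{document}
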